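\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Chambers with many edges in lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The segments joining the lattice points of a convex lattice polygon cut it into chambers. We show that the largest number of edges of a chamber, over all polygons with at most $N$ lattice points, has order exactly $N^{1/3}$. We also show that the $n$th dilate of any fixed polygon, such as a square, has a chamber with at least $cn^{1/4}$ edges. Finally, we prove a conjecture of Blomberg, Shannon and Sloane: if only the boundary lattice points of a $2\times n$ rectangle are joined, then every cell has at most eight edges, and at most six when $n\geq 19$.
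\end{abstract}

\maketitle

\section{Introduction}

Joining every two lattice points of a convex lattice polygon $P$ subdivides $P$ into convex regions, called chambers. This subdivision is the common refinement of the lattice triangulations of $P$. Ho\c{s}ten, Maclagan and Sturmfels~\cite{HMS} showed that it is also a cross section of the Gr\"obner fan of a lattice ideal of codimension three. The largest number $\mu(P)$ of edges of a chamber thus bears on a conjecture of Sturmfels and Thomas~\cite{ST} about the facets of Gr\"obner cones, and on sensitivity analysis in integer programming.

The Polygon Problem~\cite[Problem~5.2]{HMS} asked whether $\mu(P)$ is bounded. Computations with rectangles, by Azaola, De Loera, Rambau and Santos and then by Pfetsch and Ziegler, produced chambers with $12$ and $15$ edges, and Croot announced that chambers with many edges lie near the boundary (see~\cite[Section~5]{HMS}). Hall~\cite{Hall} then proved that $\mu(P)$ is unbounded. We know his construction through the account in~\cite{PZ}. We are not aware of an earlier determination of the growth rate, or of a proof of unboundedness for squares.

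Our first goal is to find this growth rate. The maximum of $\mu(P)$ over polygons with at most $N$ lattice points lies between $\lfloor (N/2)^{1/3}\rfloor$ and $120N^{1/3}$ (Theorem~\ref{thm:order}). The upper bound adapts to rational polygons a classical argument for counting the vertices of a lattice polygon (compare~\cite{Andrews,RS}). The lower bound comes from an explicit polygon inscribed, apart from its base, in a parabola. Polynomial growth does not require a special shape: for every lattice polygon $P$ we have $\mu(nP)\geq c_Pn^{1/4}$ once $n$ is large (Theorem~\ref{thm:dilates}). For dilates we do not determine the exact exponent.

A closely related subdivision arises when only the boundary lattice points of an $m\times n$ rectangle are joined. Blomberg, Shannon and Sloane~\cite{BSS} call it $BC(m,n)$. The cells of $BC(1,n)$ are triangles and quadrilaterals, by results on threshold functions~\cite{ABZ}. For the next case, it is conjectured in~\cite[Section~5]{BSS} that the cells of $BC(2,n)$ have at most eight edges, and at most six for $n\geq19$. The first assertion is easy. Our second goal is to prove the other one, with the conjectured threshold (Theorem~\ref{thm:BSS}). The proof uses no computer calculations.

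\subsection*{Outline}
Section~\ref{sec:prelim} fixes terminology and collects two geometric lemmas. In Section~\ref{sec:order} we determine the order of growth of $\mu$. Section~\ref{sec:dilates} treats dilates of a fixed polygon, and Section~\ref{sec:BSS} is devoted to $BC(2,n)$.

\section{Preliminaries}\label{sec:prelim}

A lattice polygon is the two-dimensional convex hull of a finite subset of $\ZZ^2$.

\begin{definition}
A \emph{chord} of a lattice polygon $P$ is a segment joining two points of $P\cap\ZZ^2$. A \emph{chamber} is a connected component of the complement in $P$ of the chords. We write $\mu(P)$ for the largest number of edges of a chamber.
\end{definition}

Chambers are open convex polygons, being cells of a common refinement of triangulations~\cite[Section~5]{HMS}. The number $\mu(P)$ is invariant under affine automorphisms of $\ZZ^2$.

\begin{lemma}\label{lem:edge}
Let $C$ be a chamber of $P$, and fix an edge of $C$. Let $\ell$ be the affine function with $\ell(\ZZ^2)=\ZZ$ that vanishes on this edge and is positive on $C$. Then $\ell<1$ on $C$, and the primitive vector parallel to the edge belongs to $P-P$.
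\end{lemma}

\begin{proof}
A general point of the edge is interior to a chord $pq$ with $p-q$ primitive. Choose $r\in P\cap\ZZ^2$ with $\ell(r)$ positive and as small as possible. The triangle $pqr$ has no lattice points except its vertices, so $\ell(r)=1$ by Pick's theorem. This triangle meets $C$, and its sides are chords. Hence its interior contains $C$.
\end{proof}

The next lemma is a weak form of one due to R\'enyi and Sulanke~\cite{RS}.

\begin{lemma}\label{lem:thin}
A convex polygon with $m\geq3$ vertices and area at most $S$ has three vertices that span a triangle of area at most $262S/m^3$.
\end{lemma}

\begin{proof}
Take a largest triangle spanned by vertices. It is the medial triangle of a triangle of area at most $4S$ that contains the polygon. After an area-preserving affine map, the latter triangle is equilateral, with side $s$ satisfying $s^2\leq16S/\sqrt3$. The edge lengths $e_i$ of the polygon then sum to at most $3s$, and its exterior angles $\theta_i$ sum to $2\pi$. So the geometric mean of the areas $\frac12e_ie_{i+1}\sin\theta_i$ is at most $\frac12(3s/m)^2(2\pi/m)<262S/m^3$.
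\end{proof}

Both of our constructions take place next to an edge of the polygon.

\begin{notation}\label{not:strip}
Suppose that $P\subset\{y\geq0\}$ has an edge on the line $y=0$. On the strip $0<y<1$ we use the projective coordinates $\alpha=x/y$ and $\beta=1/y$, which preserve lines and convexity. Every chord meeting the strip joins a point $(i,0)$ to a point $(X,j)$ with $j\geq1$. It crosses the whole strip, where its equation is
\begin{equation}\label{eq:chord}
\alpha-i\beta=(X-i)/j.
\end{equation}
\end{notation}

\begin{example}\label{ex:Pm}
For $m\geq1$, let $P_m$ be the convex hull of $(0,0)$, $(-m,0)$ and the points
\[
v_i=\bigl(1+i(2m-i),\;2m+1-i\bigr),\qquad 0\leq i\leq m.
\]
For instance, $P_2$ has vertices $(-2,0)$, $(0,0)$, $(5,3)$, $(4,4)$ and $(1,5)$. Since $P_m$ lies in $[-m,m^2+1]\times[0,2m+1]$, it has at most $2(m+1)^3$ lattice points.
\end{example}

\section{The order of growth}\label{sec:order}

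In this section we bound $\mu(P)$ in terms of area, and then show that the polygons of Example~\ref{ex:Pm} attain the bound up to a constant factor.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Every lattice polygon $P$ satisfies $\mu(P)\leq120\area(P)^{1/3}$.
\end{proposition}

\begin{proof}
Let $A=\area(P)$, let $C$ be a chamber, and fix $x_0\in C$. For each edge of $C$, write the function of Lemma~\ref{lem:edge} as $\ell(z)=h-\langle\nu,z-x_0\rangle$. Then $0<h<1$, and $\nu$ lies in the polygon $K$ obtained by turning $P-P$ through a right angle. By the planar difference body inequality~\cite{RogSh}, $\area(K)\leq6A$.

The points $\nu/h$ are the vertices of the polar of $C-x_0$, so no three of them are collinear. For any three edges, the determinant with rows $(\nu,h)$ is therefore nonzero. Up to sign, it is the determinant of the coefficient vectors of the three functions $\ell$, so it is an integer.

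As $K$ is symmetric, $|\det(\nu,\nu')|\leq\frac12\area(K)\leq3A$ for all $\nu,\nu'\in K$. Expanding the determinant along its last column, we see that at most two edges have $h<1/(9A)$. Every other edge satisfies $2^{-t-1}<h\leq2^{-t}$ for some integer $t\geq0$ with $2^t\leq9A$. Let $m_t$ be the number of edges in this range.

The corresponding points $\nu/h$ lie in $2^{t+1}K$, whose area is at most $24\cdot4^tA$. Any three of them span a triangle of area at least $1/(2h_1h_2h_3)\geq8^t/2$. If $m_t\geq3$, Lemma~\ref{lem:thin} gives $m_t^3\leq262\cdot48\,A/2^t$, and hence
\[
m_t\leq24\,(A/2^t)^{1/3}.
\]
This also holds when $m_t\leq2$, because $2^t\leq9A$. Summing over $t$ shows that $C$ has at most $2+117A^{1/3}$ edges. Since $A\geq\frac12$, the result follows.
\end{proof}

\subsection{Extremal polygons}

\begin{proposition}\label{prop:lower}
The polygon $P_m$ has a chamber with at least $m+1$ edges.
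\end{proposition}

\begin{proof}
Put $J=2m+1$, $u=\alpha$ and $w=\beta-1$. By~\eqref{eq:chord}, the chord from $(-i,0)$ to $(X,j)$ has equation
\[
u+iw=\kappa/j,\qquad\text{where }\kappa=X-i(j-1).
\]
Here $0\leq i\leq m$. The chord from $(-i,0)$ to $v_i$ has $\kappa=1$ and $j=J-i$. Consider
\[
Q=\{(u,w)\mid u>0,\ w>0,\ u+iw<1/(J-i)\text{ for }0\leq i\leq m\}.
\]
Points of $Q$ satisfy $0<y<1$ and $0<x<y/J$. They lie between the chords joining $v_0$ to $(-m,0)$ and to $(0,0)$, so $Q\subset P_m$.

We claim that no chord meets $Q$. Such a chord would have $0<\kappa/j<1/(J-i)$. Since $j\leq J\leq2(J-i)$, this forces $\kappa=1$ and $j>J-i$. Its endpoint $(X,j)$ would then be $v_i$ plus a positive multiple of $(i,1)$. Now the function $g(x,y)=x+(2m-2i)y$ satisfies $g(v_t)=g(v_i)-(t-i)^2$, and it is nonpositive on the base of $P_m$. Thus its maximum on $P_m$ is $g(v_i)$. As $g(i,1)=2m-i>0$, the point $(X,j)$ is outside $P_m$, which proves the claim.

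It follows that $Q$ lies in a chamber. At the point $u=(J-2i)/(J-i)^2$, $w=1/(J-i)^2$, the function $t\mapsto u+tw$ is the tangent at $t=i$ to the strictly convex function $1/(J-t)$. Of the inequalities defining $Q$, the one indexed by $i$ becomes an equality at this point, and all others are strict. So each of the $m+1$ chords from $(-i,0)$ to $v_i$ carries an edge of $Q$, and hence of the chamber.
\end{proof}

\begin{theorem}\label{thm:order}
For $N\geq16$, the maximum $\mu_N$ of $\mu(P)$ over lattice polygons with at most $N$ lattice points satisfies
\[
\lfloor(N/2)^{1/3}\rfloor\leq\mu_N\leq120N^{1/3}.
\]
\end{theorem}

\begin{proof}
By Pick's theorem, such a polygon has area less than $N$, so Proposition~\ref{prop:upper} gives the upper bound. For the lower bound, apply Proposition~\ref{prop:lower} with $m+1=\lfloor(N/2)^{1/3}\rfloor$.
\end{proof}

\begin{remark}
Let $J_P$ be the lattice ideal of the row lattice of the matrix with columns $(1,u,v)$, for $(u,v)\in P\cap\ZZ^2$. By~\cite[Theorem~1.1 and Proposition~5.1]{HMS}, its Gr\"obner fan is the cone over the chamber complex of $P$. Hence, for ideals $J_P$ in at most $N$ variables, the largest number of facets of a Gr\"obner cone has order $N^{1/3}$.
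\end{remark}

\section{Dilates of a fixed polygon}\label{sec:dilates}

In Proposition~\ref{prop:lower}, the shape of the polygon keeps unwanted chords away from the chamber. When the shape is prescribed, a congruence can serve the same purpose.

\begin{theorem}\label{thm:dilates}
For every lattice polygon $P$ there is $c>0$ such that $\mu(nP)\geq cn^{1/4}$ for all large $n$. In particular, this holds for the squares $[0,n]^2$.
\end{theorem}

\begin{proof}
After affine automorphisms of $\ZZ^2$, there are constants $0<\rho<R$ such that, for large $n$,
\[
[-\rho n,\rho n]\times[0,\rho n]\subset nP\subset[-Rn,Rn]\times[0,Rn].
\]
Put $\Lambda=56R/\rho$, choose $c>0$ with $5600\Lambda^3c^4<\rho$, and set
\[
I=\lfloor cn^{1/4}\rfloor,\qquad a=\bigl\lfloor\sqrt{\rho n/(7I)}\bigr\rfloor .
\]
For large $n$ we have $I\geq1$ and
\begin{equation}\label{eq:params}
7a^2I\leq\rho n,\qquad2Rn\leq\Lambda a^2I,\qquad a^2>200\Lambda^3I^3,\qquad a>8\Lambda I.
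\end{equation}

Use the coordinates $u=a^2\alpha+1$ and $w=a^2\beta-2a^2+a$, and write $t_\tau=a^2+1+a\tau$. By~\eqref{eq:chord}, the chord from $(i,0)$ to $(X,j)$ has equation
\[
u-iw=k/j,\qquad\text{where }k=a^2(X-i)+j+ij(2a^2-a).
\]
Since $(1-ai)\,t_i\equiv1\pmod{a^2}$, we have
\begin{equation}\label{eq:cong}
j=kt_i+a^2e\quad\text{for some }e\in\ZZ.
\end{equation}
For $0\leq i\leq I$, the same congruence shows that the values $j=t_i$ and $k=1$ come from an integer $X$. Moreover $t_i\leq2a^2$ and $|X|\leq7a^2I$. Thus the line $\ell_i\colon u-iw=1/t_i$ contains a chord of $nP$.

For real $\tau\in[0,I]$, let $z_\tau$ be the point with $u=(2t_\tau-a^2-1)/t_\tau^2$ and $w=a/t_\tau^2$. These points form an arc of a conic, along which $|\alpha|\leq1$ and $\beta\geq3/2$. At $z_\tau$ we have, for every $i$,
\begin{equation}\label{eq:arc}
u-iw=(2t_\tau-t_i)/t_\tau^2 .
\end{equation}
For $0\leq i\leq I$ this is at most $1/t_i$, with equality only at $\tau=i$. So $\ell_i$ touches the arc at $z_i$ without crossing it.

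We claim that every chord meeting the arc lies on one of these lines. Suppose that the chord with data $i,j,k$ passes through $z_\tau$, and write $t=t_\tau$. From~\eqref{eq:chord} we get $j(\frac32|i|-1)\leq2Rn$. Together with $j\leq Rn$, this gives
\begin{equation}\label{eq:size}
j\max(1,|i|)\leq2Rn\leq\Lambda a^2I.
\end{equation}
By~\eqref{eq:arc}, $kt^2=j(2t-t_i)$, where $2t-t_i=a^2+1+a(2\tau-i)$.

If $k=0$, then $a^2$ divides $j$ by~\eqref{eq:cong}, and $2t=t_i$ gives $i>a$. Then $ij>a^3$, contradicting~\eqref{eq:size}. So $k\neq0$, and
\[
a^4\leq t^2\leq j(2a^2+a|i|)\leq2a^2j+a^4/2 .
\]
Hence $j\geq a^2/4$, and $|i|\leq4\Lambda I\leq a/2$ by~\eqref{eq:size}. It follows that $a^2/2\leq2t-t_i\leq3a^2$, so that $0<k\leq3j/a^2\leq3\Lambda I$. Substituting $j=kt^2/(2t-t_i)$ in~\eqref{eq:cong}, we find
\[
e=\frac{k(\tau-i)^2}{2t-t_i},\qquad0\leq e\leq\frac{3\Lambda I\,(5\Lambda I)^2}{a^2/2}<1 .
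\]
Therefore $e=0$, $\tau=i$ and $k/j=1/t_i$, which proves the claim.

Every chord crossing the strip thus has the arc weakly on one side. So the interior of the convex hull of the arc lies in a single chamber. Each of $z_0,\dots,z_I$ is on the boundary of this chamber, and all chords through $z_i$ lie on $\ell_i$. The chamber therefore has an edge on each $\ell_i$, and $\mu(nP)\geq I+1$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:upper} gives $\mu(nP)=O(n^{2/3})$. We do not know the true exponent, even for squares.
\end{remark}

\section{Rectangles of height two}\label{sec:BSS}

In this section a \emph{chord} joins two boundary lattice points of $[0,n]\times[0,m]$, and the regions cut out by the chords are the \emph{cells} of $BC(m,n)$. A chord is \emph{long} if both endpoints are on horizontal sides. The long chords form an affine copy of $BC(1,n)$, whose cells have at most four edges (\cite{ABZ}; see~\cite[Section~2]{BSS}). Every other chord passes through one of the $2(m-1)$ remaining boundary points, and the lines through one such point carry at most two edges of a cell. So a cell of $BC(m,n)$ has at most $4m$ edges. This is the first half of the following statement.

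\begin{theorem}\label{thm:BSS}
Every cell of $BC(2,n)$ has at most eight edges. If $n\geq19$, every cell has at most six edges.
\end{theorem}

To prove the second half, we assume from now on that $n\geq19$ and that $C$ is a cell with at least seven edges. Let $\Phi$ be the cell of the long chords that contains $C$. Since the line $y=1$ is a chord, we may assume that $C\subset\{y<1\}$.

\subsection{A normal position}

\begin{notation}
We use the projective coordinates $c=2x/(2-y)$ and $\theta=y/(2-y)$. To a \emph{label} $(i,k)$ we attach the function $f_{(i,k)}=c-i-\theta k$ and its zero line, and we call $k$ the \emph{row} of the label. The chords that meet the strip $0<y<1$ are:
\begin{itemize}
\item the long chords from $(i,0)$ to $(k,2)$, with labels $(i,k)$ for $0\leq i,k\leq n$;
\item the \emph{left} chords from $(i,0)$ to $(0,1)$, with labels $(i,-i)$ for $1\leq i\leq n$;
\item the \emph{right} chords from $(j,0)$ to $(n,1)$, with labels $(j,2n-j)$ for $0\leq j\leq n-1$.
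\end{itemize}
An edge of $C$ with label $Z$ is \emph{positive} or \emph{negative} according to the sign of $f_Z$ on $C$.
\end{notation}

\begin{lemma}\label{lem:normal}
After a reflection in $x=n/2$ if necessary, the following hold.
\begin{enumerate}
\item $C$ has a positive edge on a left chord $L=(i,-i)$, a negative edge on $L'=(i+1,-i-1)$, and one or two edges on right chords. It has no horizontal edge.
\item $\Phi$ is a cell of the arrangement of all lines with labels in $\ZZ\times\{0,\dots,n\}$, and it contains a point with $\theta\leq1/3$.
\item Let $R$ be a right chord carrying an edge of $C$. If this edge is positive, $L'$ and $R$ meet at a vertex of $C$. If it is negative, $L$ and $R$ do. In either case the vertex lies in the open set $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C$ has an edge on $y=1$. Then $C$ lies above the left chord ending at $(n,0)$ and the right chord ending at $(0,0)$. No other left or right chord can carry an edge, so both of these must. As $C$ lies between two consecutive vertical chords, this forces $n$ to be odd and $|x-n/2|<1/2$ on $C$. These two edges then have height at most $(n+1)/(2n)$. The long chord $(1,n)$ has height between $(n-3)/(n-1)$ and $1$ in this range of $x$, so it separates them from the edge on $y=1$. This is impossible.

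So at least three edges are on left or right chords. After a reflection, two are on left chords, necessarily consecutive, and at least one is on a right chord. A general point of the latter edge lies in $\Phi$ and satisfies $0<y\leq\min(x/n,1-x/n)$. In particular $\theta\leq1/3$ there, and $\Phi$ lies in the triangle with vertices $(0,0)$, $(n,0)$, $(n/2,1)$, whose sides are long chords. No line with label $(i',k)$, where $i'\notin[0,n]$ and $0\leq k\leq n$, meets the interior of this triangle.

If $\Phi$ had an edge on $y=0$, it would be of the form $\{\theta>0,\ i_0+n\theta<c<i_0+1\}$. Only the left chord with index $i_0+1$ can meet such a triangle, while two left chords meet $\Phi$. This proves (1) and (2).

The highest vertex of $C$ is where the positive edge of largest row meets the negative edge of smallest row. For the lowest vertex the signs are exchanged. This gives the vertices in (3). The row of a long chord is strictly between the rows of the two edges at such a vertex. A long chord through the vertex would therefore enter $C$, so the vertex lies in $\Phi$.
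\end{proof}

\subsection{Two edges on right chords}

Call two fractions \emph{neighbors} if their numerators and denominators form a matrix of determinant $\pm1$.

\begin{proposition}\label{prop:two}
The cell $C$ does not have two edges on right chords.
\end{proposition}

\begin{proof}
Suppose it does. These edges are a positive one on $R=(j,2n-j)$ and a negative one on $R'=(j+1,2n-j-1)$. By Lemma~\ref{lem:normal}, the closed segment $\sigma$ from $L\cap R'$ to $L'\cap R$ lies in $\Phi$. Let
\[
M=\tfrac12(L+R')=\tfrac12(L'+R)=\Bigl(\frac{i+j+1}2,\;n-\frac{i+j+1}2\Bigr).
\]
Then $f_M$ vanishes on $\sigma$, so $M\notin\ZZ^2$, and $i-j=2h$ is even. Along $\sigma$, the quantity $\varphi=2\theta/(1-\theta)$ runs through the interval
\[
\mathcal I=[(2h-1)/n,\;(2h+1)/n]\subset(0,1].
\]

Define the \emph{weight} of a fraction $o/z$ to be $2z+o$. If $o$ is odd and $o/z\in\mathcal I$, the labels $M\pm(-o/2,\,z+o/2)$ are integral, and their lines pass through the point of $\sigma$ with $\varphi=o/z$. The row of $M$ is half an odd integer between $0$ and $n$. So if the weight is at most $n+1$, one of these two labels has its row in $[0,n]$, contrary to Lemma~\ref{lem:normal}(2). Thus $\mathcal I$ contains no fraction with odd numerator and weight at most $n+1$.

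Let $o_1/z_1$ and $o_2/z_2$ be the nearest such fractions below and above $\mathcal I$. They exist, because $1/\lfloor n/2\rfloor<3/n$ and $1/1$ are such fractions. The reduced fractions in $[0,1]$ of weight at most $n+1$ arise from $0/1$ and $1/1$ by inserting mediants. Consecutive ones are therefore neighbors, and cannot both have even numerators. So at most one of them lies strictly between $o_1/z_1$ and $o_2/z_2$. Let $o_0/z_0$ be this fraction if it exists, and the mediant of $o_1/z_1$ and $o_2/z_2$ otherwise. It is a neighbor of both, $o_0$ is even, and $z_0\geq3$ is odd. Its mediants with these two fractions have odd numerators, so
\begin{equation}\label{eq:weight}
n+2\leq2(z_0+z_\nu)+o_0+o_\nu\qquad(\nu=1,2).
\end{equation}
Put $g=2hz_0-no_0$, an even integer. Multiplying the inequalities $(2h-1)z_1-no_1\geq1$ and $no_2-(2h+1)z_2\geq1$ by $z_0$, we obtain
\begin{equation}\label{eq:gap}
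n\geq z_0+z_1(z_0-g),\qquad n\geq z_0+z_2(z_0+g).
\end{equation}
Let $z=z_1$ if $g<0$, and $z=z_2$ otherwise. Then $n\geq z_0+z(z_0+|g|)$.

Suppose first that $z_0=3$. Then $3o_1=2z_1-1$ and $3o_2=2z_2+1$, and~\eqref{eq:weight} becomes $3n\leq8z_1+17$ and $3n\leq8z_2+19$. If $g\neq0$, then $n\geq3+5z$, which forces $z=1$ and $n\leq9$. So $g=0$ and $n=3h\geq21$. Now~\eqref{eq:gap} gives $z_1\leq8$, while $8z_1\geq46$ and $z_1\equiv2\pmod3$. Hence $z_1=8$ and $n=27$. But then $8z_2\geq62$ and $z_2\equiv1\pmod3$, so $z_2\geq10$, contradicting~\eqref{eq:gap}.

Thus $z_0\geq5$. By~\eqref{eq:weight}, $z_0(z+1)\leq n\leq3(z_0+z)-3$, so $z\leq3$. If $z$ is $2$ or $3$, the corresponding fraction is $1/z$, and~\eqref{eq:weight} improves to $2n\leq5(z_0+z)-3$. Combined with $n\geq19$ and $n\geq z_0+z(z_0+|g|)$, this leaves only $z=2$, $z_0=7$, $n=21$ and $g=0$. Then~\eqref{eq:gap} gives $z_1,z_2\leq2$, which makes $o_0/z_0=2/3$, a contradiction.

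We are left with $z=1$. Here $o_2/z_2=1/1$, $g\geq0$ and $o_0=z_0-1$. Consequently $z_1\geq z_0-1$, and $n\leq3z_0$ by~\eqref{eq:weight}. The first inequality in~\eqref{eq:gap} now shows that the odd integer $z_0-g$ is at most $1$. Also $g=n-(n-2h)z_0$, with $n-2h\geq2$ since $1\notin\mathcal I$. Therefore $n-2h=2$, $g=z_0-1$, and
\[
n=3z_0-1,\qquad i-j=n-2 .
\]

We show that $C$ is a hexagon in this last case. Write an integral label as $M+(-o/2,\,z+o/2)$, with $o$ odd and $z\in\ZZ$, and set $\kappa=z-o$. In the projective coordinates $\psi=1-\varphi$ and $\gamma=2f_M/(1-\theta)$, its line is $\gamma+\psi z=\kappa$. Since $M$ has row $(n\pm1)/2$, every long chord satisfies $|3z-\kappa|\leq n+1$. The chords $L,L',R,R'$ correspond to $(z,\kappa)=\pm(n,1),\pm(n,3)$. Together with the long chords $(z,\kappa)=(\pm1,0)$, they bound the hexagon
\[
H=\{\,|\gamma|<\min(\psi,\;n\psi-1,\;3-n\psi)\,\},
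\]
which contains the relative interior of $\sigma$. It suffices to check that no long chord meets $H$. By symmetry, we may assume that either $z\geq1$, or $z=0$ and $\kappa>0$. On $H$ we then have the following.
\begin{itemize}
\item If $\kappa\leq0$, then $\gamma+\psi z>0$.
\item If $\kappa\geq2$, then $\gamma+\psi z<3(z+1)/n\leq(n+4+\kappa)/n\leq\kappa$.
\item If $\kappa=1$, then $z$ is even and $3z\leq n+2$, so $z\leq z_0-1$. Hence
\[
\gamma+\psi z<\min\bigl(\psi(z+1),\,3-\psi(n-z)\bigr)\leq3(z+1)/(n+1)\leq1 .
\]
\end{itemize}
So $C=H$ has six edges, a contradiction.
\end{proof}

\subsection{One edge on a right chord}

By Proposition~\ref{prop:two}, $\Phi$ is a quadrilateral, and each of its four edges contains an edge of $C$. Choose a vertex of $\Phi$ that is neither highest nor lowest, and write $\theta=p/q$ at this vertex, in lowest terms. Two long chords meet there, so $0<p<q\leq n$. The section of $\Phi$ at this height is therefore $t<qc<t+1$ for an integer $t$. Put
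\[
u=qc-t,\qquad s=q\theta-p,\qquad r=q-p .
\]
A label $(i',k)$ has \emph{level} $\lambda=qi'+pk-t$, and its line is $u-sk=\lambda$. The rows of the integral labels of a given level form one residue class modulo $q$. Let $\alpha_1\leq\alpha_2$ be the least and greatest rows in $[0,n]$ of level $0$, and define $\beta_1\leq\beta_2$ in the same way for level $1$. Thus
\begin{equation}\label{eq:rows}
\alpha_1,\beta_1\leq q-1,\qquad n\leq\min(\alpha_2,\beta_2)+q-1 .
\end{equation}
Set $d^+=\alpha_2-\beta_1$ and $d^-=\beta_2-\alpha_1$. The chosen vertex shows that $\alpha_1<\alpha_2$ or $\beta_1<\beta_2$, and either inequality, with~\eqref{eq:rows}, gives $d^\pm>0$.

The following description is familiar from the theory of digital straight segments~\cite{DS}.

\begin{lemma}\label{lem:Phi}
We have $\Phi=\{s\alpha_\nu<u<1+s\beta_\nu\text{ for }\nu=1,2\}$. Moreover $\alpha_2=\alpha_1+Aq$ and $\beta_2=\beta_1+Bq$ with $A,B\geq1$.
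\end{lemma}

\begin{proof}
Let $\lambda\geq0$. On the displayed set,
\[
u-s(\alpha_2+\lambda d^+)+\lambda=(1+\lambda)(u-s\alpha_2)+\lambda(1+s\beta_1-u)>0,
\]
and likewise with $\alpha_1-\lambda d^-$ in place of $\alpha_2+\lambda d^+$. Both numbers are rows of level $-\lambda$. One is less than $q$ and the other exceeds $n-q$, so all rows of this level in $[0,n]$ lie between them. The corresponding lines therefore miss the displayed set. Level $1+\lambda$ is treated in the same way, using the rows $\beta_1-\lambda d^+$ and $\beta_2+\lambda d^-$. This proves the formula. The last assertion holds because $\Phi$ has four edges.
\end{proof}

The vertices of $\Phi$ are $(u,s)=(0,0)$ and $(1,0)$, a top vertex with $s=1/d^+$, and a bottom vertex with $s=-1/d^-$. The last two have $\theta=p^\pm/d^\pm$, where $p^\pm=(pd^\pm\pm1)/q$ is an integer. Put $r^\pm=d^\pm-p^\pm$ and $E=A+B$. Then
\[
d^++d^-=Eq,\qquad rd^\pm=qr^\pm\pm1,\qquad r^++r^-=Er .
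\]

\begin{lemma}\label{lem:levels}
A left or right chord carrying a positive edge of $C$ has level at most $-1$, and one carrying a negative edge has level at least $2$. Write $-a$ and $b$ for the levels of $L$ and $L'$. Then $a+b=r$, and there are integers $e^\pm\geq1$ with
\begin{equation}\label{eq:L}
i+1+\beta_1=(b-1)d^++qe^+,\qquad i+\alpha_1=ad^-+qe^- .
\end{equation}
Furthermore, $p/q<1/3$ and $p^\pm/d^\pm\leq1/3$.
\end{lemma}

\begin{proof}
The cell $C$ meets the segment $s=0$, $0<u<1$. So positive edges have level at most $0$, and negative edges have level at least $1$. A chord of level $0$ or $1$ with row outside $[0,n]$ would cut off an entire edge of $\Phi$. This proves the first assertion. The equality $a+b=r$ follows from the definition of level.

The line $L'$ meets $\Phi$, and the only vertex at which $u+s(i+1)$ can exceed $b$ is the top one. Hence $i+1+\alpha_2>bd^+$. Both $-i-1$ and $\alpha_2-bd^+$ are rows of level $b$, so they differ by a multiple of $q$. This gives the first equation in~\eqref{eq:L}. The second follows in the same way from $L$ and the bottom vertex.

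Finally, $r\geq3$, so $q\geq4$. The fractions $p^\pm/d^\pm$ are neighbors of $p/q$, so $1/3$ cannot lie strictly between $p/q$ and either of them. Since $p^-/d^-<1/3$ by Lemma~\ref{lem:normal}(2), the last assertion follows.
\end{proof}

In particular $r>2q/3$. Subtracting the equations~\eqref{eq:L} also gives
\begin{equation}\label{eq:rpm}
r^+=aE+A-e^++e^-,\qquad r^-=bE-A+e^+-e^- .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:BSS}]
We derive a contradiction in each of two cases.

\emph{Case 1: $E=2$.} Let $g=|\beta_1-\alpha_1|\geq1$, so that $\{d^+,d^-\}=\{q+g,q-g\}$. By~\eqref{eq:rows},
\[
\min(\alpha_1,\beta_1)\leq q-1-g,\qquad n\leq\min(\alpha_1,\beta_1)+2q-1\leq3q-3 .
\]
Thus $q\geq8$. As $r>2q/3$ is coprime to $q$, we get $r\geq7$.

Attach the pair $(b-2,e^+)$ to $d^+$, and the pair $(a-1,e^-)$ to $d^-$. Let $(\xi,\varepsilon)$ be the pair attached to $q+g$, and $(\xi',\varepsilon')$ the pair attached to $d:=q-g$. Then $\xi+\xi'=r-3\geq4$. Using $i+1\leq n$ and the bounds above, \eqref{eq:L} yields
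\[
\xi(q+g)+q(\varepsilon-1)\leq2q-3-3g,\qquad\xi'd\leq2q-3 .
\]
If $\xi\geq1$, the first inequality gives $\xi=1$ and $4g\leq q-3$. Then $\xi'\geq3$ violates the second. So $\xi=0$ and $4d\leq2q-3$. Hence $g>q/2$, and $\varepsilon=1$. The first inequality also gives $q+3\leq3d$, so that $4d\leq6d-9$ and $d\geq5$.

On the other hand, \eqref{eq:rpm} shows that the number $r^\pm$ corresponding to $d$ equals $4-\varepsilon'\leq3$. Since $p^\pm/d^\pm\leq1/3$, we obtain $d\leq9/2$, a contradiction.

\emph{Case 2: $E\geq3$.} Now~\eqref{eq:rows} implies $d^\pm>q$. It also gives $n\leq d^++\beta_1+q-1$ and $n\leq d^-+\alpha_1+q-1$. By~\eqref{eq:L},
\begin{equation}\label{eq:case2}
(b-2)d^++q(e^+-1)\leq2\beta_1-1,\qquad(a-1)d^-+q(e^--1)\leq2\alpha_1-2 .
\end{equation}
Thus $b\leq3$, $a\leq2$ and $\beta_1\geq1$.

If $r=5$, then $a=2$ and $b=3$. Adding the inequalities~\eqref{eq:case2} gives $3q\leq2(\alpha_1+\beta_1)-3\leq4q-9$, contradicting $q<3r/2$. If $r=4$, then $q=5$, and $a=2$ or $b=3$. One of $d^\pm$ is then at most $7$, so $n\leq15$.

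It remains to treat $r=3$. Here $p/q=1/4$, $a=1$, $b=2$, and $\beta_1=\alpha_1+1\leq3$. In particular $d^+\geq n-6$ and $d^-\geq n-5$. Let $R$ be the right chord carrying an edge of $C$, with row $k$ and level $\lambda$. Comparing its level with that of $L$ gives
\begin{equation}\label{eq:RL}
3(i+k)=8n-1-\lambda .
\end{equation}

If $\lambda\geq2$, then $R$ cuts off the bottom vertex of $\Phi$. As in the proof of Lemma~\ref{lem:levels}, we get $k\geq\alpha_1+2d^-+4$. With~\eqref{eq:L}, this gives $i+k\geq3d^-+8\geq3n-7$. Then~\eqref{eq:RL} forces $n\leq18$.

So $\lambda=-a'\leq-1$, and $R$ cuts off the top vertex. In the same way, $k=\alpha_2+a'd^++4e'$ for an integer $e'\geq1$. Equations~\eqref{eq:L} and~\eqref{eq:RL} combine to give
\[
(a'+2)(3d^+-1)+12(e^++e')=8n .
\]
If $a'\geq2$, this forces $n\leq13$. So $a'=1$. If $e^++e'\geq4$, it forces $n\leq9$. If $e^+=1$, then~\eqref{eq:L} gives $\alpha_2-\beta_2=4e^--1\geq3$. In that case $\alpha_2=n$ and $d^+\geq n-3$, which forces $n\leq6$.

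The only possibility left is $e^+=2$ and $e'=1$. Then $L'$ has row $\alpha_2-2d^+-8$ and level $2$, while $R$ has row $\alpha_2+d^++4$ and level $-1$. So $\frac13(L'+2R)$ is the integral label of row $\alpha_2$ and level $0$. Its line passes through $L'\cap R$, contradicting Lemma~\ref{lem:normal}(3).
\end{proof}

\begin{example}
Some lower bound on $n$ is needed in the second assertion of Theorem~\ref{thm:BSS}. In $BC(2,9)$, the left chords with $i=7,8$, the right chords with $j=1,2$, and the long chords $(4,6)$, $(4,7)$, $(5,2)$, $(5,3)$ bound an octagonal cell. In the coordinates of the proof of Proposition~\ref{prop:two}, with $M=(9/2,9/2)$, this cell is
\[
|\gamma|<\min(9\varphi-5,\;2\varphi-1,\;1-\varphi,\;7-9\varphi).
\]
\end{example}

\end{document}
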